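\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\ZZ{\mathcal{Z}}
\def\EE{\mathcal{E}}
\def\RR{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\db}{\bar\partial}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Free energy expansion with point singularities]{Free energy expansion of determinantal Coulomb gases\\ with point charges of arbitrary strength\\ and zeros of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar determinantal Coulomb gases with a connected droplet, in a general real-analytic potential with finitely many point charges. We obtain the free energy expansion through the constant term, uniformly in the real strengths of the charges from zero up to order $N$. It is the Zabrodin--Wiegmann expression plus one universal term for each small hole. The equilibrium density may also vanish or blow up at the marked points, with any positive analytic angular profile. Each such point changes the coefficient of $\log N$ by an explicit amount, which varies continuously with the profile. For the quadratic fields with a point charge studied by Byun, Yang and Yoo, we give in addition a closed formula in the doubly connected regime, with an explicit and exponentially small error bound. This bound remains effective when all three parameters depend on $N$.
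\end{abstract}

\maketitle

\section{Introduction}

The free energy of a two-dimensional Coulomb gas records the topology and the conformal geometry of the region that the particles fill. This paper concerns what is recorded when a hole in that region shrinks to a point, or when the density of particles degenerates at a point.

For an external potential $Q:\C\to(-\infty,+\infty]$, the partition function of the determinantal Coulomb gas is
\begin{equation}
\ZZ_N(Q)=\int_{\C^N}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^Ne^{-NQ(z_j)}\ud A(z_j),\qquad \ud A=\ud^2z/\pi .
\end{equation}
The equilibrium measure $\mu_Q$ is the probability measure minimising
\[
I_Q[\mu]=\iint\log\frac1{|z-w|}\ud\mu(z)\ud\mu(w)+\int Q\ud\mu .
\]
Its support $S$ is the \emph{droplet}, and $\ud\mu_Q=\Delta Q\cdot 1_S\ud A$ with $\Delta=\partial\db$. We write $\check Q=\int\log|z-w|^2\ud\mu_Q(w)+\textup{const}$ for the equilibrium potential, normalised so that $\check Q=Q$ on $S$. Then $\check Q\le Q$ everywhere; see \cite{HM13}. The expansion
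\begin{equation}\label{general}
\log\ZZ_N(Q)=C_1N^2+C_2N\log N+C_3N+C_4\log N+C_5+o(1)
\end{equation}
was predicted in \cite{JMP94,ZW06}, with $C_4=(6-\chi)/12$, where $\chi$ is the Euler characteristic of $S$. The first three terms were established in \cite{LS17}. Three lines of work on the last two terms are relevant here.

\smallskip\noindent\textbf{(A) Regular droplets.}
Radially symmetric potentials were treated in \cite{BKS23,ACC26}. Extending the case $\tau=0$ of \cite{BSY25}, Byun, Yang and Yoo \cite[Theorem 2.2]{BYY26} proved \eqref{general} for
\begin{equation}\label{model}
Q(z)=\frac{|z|^2-\tau\re z^2}{1-\tau^2}-2c\log|z-a|,\qquad \tau\in[0,1),\quad a,c\ge0,
\end{equation}
when the droplet is simply or doubly connected. Byun, Hedenmalm, Wennman and Yoo \cite{BHWY26} have since proved it for general real-analytic potentials with positive density and a regular connected droplet. In these results the potential is fixed. They do not extend to a closing hole: in the doubly connected regime of \eqref{model}, for instance, $C_5$ contains the term $\frac1{12}\log\frac c{1+c}$, and $C_4$ jumps at $c=0$.

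\smallskip\noindent\textbf{(B) Point charges of varying strength.}
A charge with bounded $\gamma=cN$ is a Fisher--Hartwig singularity; see \cite{WW19} for the Ginibre ensemble and \cite{BDHK25} for general potentials. Lahiry and Wolfs \cite{LW26} recently covered all sizes of $\gamma$ up to order $N$, under two restrictions. The exponents must be integers, and the density must be radial in some conformal coordinate at each charge. They pose the removal of the second restriction as a problem.

\smallskip\noindent\textbf{(C) Zeros of the density.}
Local statistics at an interior zero of $\Delta Q$ were studied in \cite{AS18}. The coefficient $C_4$ is known to change in solvable examples where the density behaves like $|z|^{2b-2}$ \cite{Ch22,By25}; see also \cite{CW17} for the physics of conical points. Zeros are excluded in \cite{BHWY26}.

\smallskip
In this work we prove one expansion for general potentials that covers all three situations. It removes both restrictions of \cite{LW26} and allows zeros that are not rotationally symmetric. For the model \eqref{model} we also prove a non-asymptotic form of the result of \cite{BYY26} in the doubly connected regime.

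\section{Main results and discussions}

We first recall the regular case. Let $S$ be connected and bounded by disjoint analytic Jordan curves. Let $\psi_j$ map $\D$ conformally onto the bounded components of $\C\setminus S$, and let $\psi_\infty$ map $\D_e=\{|w|>1\}$ onto the unbounded one, fixing $\infty$. The \emph{Liouville action} is
\[
\mathcal L[S]=\int_{\D_e}\Big|\frac{\psi_\infty''}{\psi_\infty'}\Big|^2\ud A-4\log|\psi_\infty'(\infty)|+\sum_j\Big(\int_{\D}\Big|\frac{\psi_j''}{\psi_j'}\Big|^2\ud A+4\log|\psi_j'(0)|\Big).
\]
Put $\sigma=\frac12\log\Delta Q$, and let $\sigma^H$ be the bounded harmonic extension of $\sigma|_{\partial S}$ to $\C\setminus S$. Let $\partial_n$ be the outward normal derivative, and $\kappa$ the curvature of $\partial S$, signed so that $\int_{\partial S}\kappa\,|\mathrm{d}z|=2\pi\chi$. Define
\begin{align}
\mathcal F_0[Q]&=\frac{\mathcal L[S]}{24}+\frac13\int_S|\partial\sigma|^2\ud A-\int_{\partial S}\Big(\frac{\sigma\kappa}{12\pi}+\frac{\sigma\,\partial_n\sigma^H}{8\pi}+\frac{\partial_n\sigma}{16\pi}\Big)|\mathrm{d}z|,\label{F0}\\
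\begin{split}
\mathsf F_N[Q]&=-I_Q[\mu_Q]N^2+\frac12N\log N+\Big(\frac{\log(2\pi)}2-1-\int\sigma\ud\mu_Q\Big)N\\
&\quad+\frac{6-\chi}{12}\log N+\frac{\log(2\pi)}2+\chi\,\zeta'(-1)+\mathcal F_0[Q].
\end{split}\label{FN}
\end{align}

\begin{thm}[\textbf{Regular droplets; Theorem 1.1 in \cite{BHWY26}}]\label{thm_reg}
Let $Q\in C^2(\C)$ satisfy $\liminf_{z\to\infty}Q/\log|z|^2>1$. Suppose that $Q$ is real-analytic and strictly subharmonic near $S$, and that $Q>\check Q$ off $S$. Suppose also that $S$ is connected and bounded by finitely many disjoint regular real-analytic Jordan curves. Then $\log\ZZ_N(Q)=\mathsf F_N[Q]+O(N^{-1})$.
\end{thm}

We use this theorem only for fixed $Q$.

\subsection{Main results}
Fix a continuous function $V:\C\to\R$ and distinct \emph{marked points} $a_1,\dots,a_d\in\C$, and let
\begin{equation}
Q_c(z)=V(z)-2\sum_{k=1}^dc_k\log|z-a_k|,\qquad c\in[0,\infty)^d.
\end{equation}
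We call $c^0\in[0,\infty)^d$ \emph{admissible} if $Q=Q_{c^0}$ and its droplet $S$ satisfy the following.
\begin{itemize}
\item[(A1)] $\liminf_{z\to\infty}Q/\log|z|^2>1$, and $Q>\check Q$ off $S$.
\item[(A2)] $S$ is connected. Its boundary consists of finitely many disjoint regular real-analytic Jordan curves and contains no marked point.
\item[(A3)] Near each unmarked point of $S$, the function $V$ is real-analytic and $\Delta V>0$.
\item[(A4)] For each $k\in J:=\{k:a_k\in S\}$ and small $r>0$,
\[
\Delta V(a_k+re^{i\phi})=r^{2b_k-2}\,\omega_k(r,\phi),
\]
where $b_k>0$ and $\omega_k$ is positive and real-analytic near $\{0\}\times\R/2\pi\mathbb Z$.
\end{itemize}
Necessarily $c^0_k=0$ for $k\in J$. We call $a_k$ \emph{smooth} if $V$ is real-analytic at $a_k$ and $\Delta V(a_k)>0$. Condition (A4) covers smooth points, conical points of any angle, and zeros of a real-analytic density whose lowest Taylor term is positive definite.

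To each $k\in J$ we attach a function $\RR_k$. It depends only on the leading part $\omega_*(re^{i\phi})=r^{2b-2}\omega(0,\phi)$ of the density, where we drop the index $k$. Let $W$ be a continuous solution of $\Delta W=\omega_*$ in $\C$ with $W(0)=0$. For $s\ge0$ set
\begin{equation}\label{hlocal}
\mathsf h_L(s)=\min_{F(0)=1}\int_{|u|<L}|F(u)|^2|u|^{2s}e^{-W(u)}\ud A(u),\qquad \mathsf h(s)=\lim_{L\to\infty}\mathsf h_L(s),
\end{equation}
where $F$ is holomorphic in $|u|<L$. The choice of $W$ is immaterial. Let
\begin{align}
\varkappa&=\frac1{12b}\Big((b-1)^2+\frac1{8\pi}\int_0^{2\pi}\big(\partial_\phi\log\omega(0,\phi)\big)^2\ud\phi\Big),\label{kappa}\\
\mathsf P(s)&=\frac{s^2+(1-b)s}{2b}\log s+\alpha_0s^2+\alpha_1s+\alpha_2\log s.\label{P}
\end{align}
We shall prove that $\mathsf h$ is finite, and that exactly one choice of the constants $\alpha_j$ gives
\begin{equation}\label{e}
\mathsf e(s):=\log\mathsf h(s)-\mathsf P(s+1)+\mathsf P(s)=O(s^{-2}),\qquad s\to\infty.
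\end{equation}
For this choice $\alpha_2=\varkappa-\frac1{12}$. We define
\begin{equation}
\RR(\gamma)=\sum_{j=0}^\infty\mathsf e(\gamma+j),\qquad\gamma>0.
\end{equation}
At a smooth point, $\mathsf h(s)=\Gamma(s+1)\Delta V(a_k)^{-s-1}$. The asymptotic formula for the Barnes $G$-function then gives
\begin{equation}\label{Barnes}
\RR(\gamma)=\frac{\gamma^2}2\log\gamma-\frac34\gamma^2+\frac{\gamma}2\log(2\pi)-\frac{\log\gamma}{12}+\zeta'(-1)-\log G(\gamma+1).
\end{equation}

\begin{thm}[\textbf{Free energy expansion, uniformly in the charges}]\label{thm_main}
Let $c^0$ be admissible. There is a neighbourhood $\mathcal U$ of $c^0$ such that, as $N\to\infty$,
\begin{equation}\label{main}
\log\ZZ_N(Q_c)=\mathsf F_N[Q_c]+\sum_{k\in J}\RR_k(c_kN)+o(1),
\end{equation}
uniformly for $c\in\mathcal U\cap(0,\infty)^d$. If the points $a_k$, $k\in J$, are all smooth, then the error is $O(N^{-1})$, with the same uniformity.
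\end{thm}

For such $c$ the droplet of $Q_c$ has a small hole around each $a_k$, $k\in J$, so that $\mathsf F_N[Q_c]$ is defined; see Lemma~\ref{lem_droplets}. There is no lower bound on the $c_k$, and they may tend to zero at unrelated rates. Letting them tend to zero first gives the next theorem. Let $\mathsf F_N^{\rm ren}[Q]$ be the expression \eqref{FN}, with $\int_S|\partial\sigma|^2\ud A$ replaced by
\begin{equation}\label{fp}
\lim_{\epsilon\to0}\Big(\int_{S\setminus\bigcup_{k\in J}D(a_k,\epsilon)}|\partial\sigma|^2\ud A+6\sum_{k\in J}b_k\varkappa_k\log\epsilon\Big).
\end{equation}

\begin{thm}[\textbf{Zeros and poles of the density}]\label{thm_zero}
Let $Q=Q_{c^0}$ with $c^0$ admissible. Then
\[
\log\ZZ_N(Q)=\mathsf F^{\rm ren}_N[Q]+\sum_{k\in J}\big(\varkappa_k\log N+\mathsf C_k\big)+o(1),
\]
where $\mathsf C_k$ depends only on $b_k$ and $\omega_k(0,\cdot)$. In particular, \eqref{general} holds with $C_4=\frac{6-\chi}{12}+\sum_{k\in J}\varkappa_k$.
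\end{thm}

We now return to \eqref{model}. Let $\mathsf E$ be the closed elliptic region centred at $0$ with semi-axes $(1\pm\tau)\sqrt{1+c}$, the major one horizontal. Let $\mathsf D$ be the open disc with centre $a$ and radius $\sqrt{c(1-\tau^2)}$. The doubly connected regime (Regime~I of \cite{BYY26}) is $\mathsf D\subset\mathsf E$, and the droplet is then $\mathsf E\setminus\mathsf D$ \cite[Theorem 1.2]{BY25}. In units of the interparticle distance, the gap between the two boundary curves is
\[
\mathsf g=\sqrt{\frac N{1-\tau^2}}\,\Big(\operatorname{dist}(a,\C\setminus\mathsf E)-\sqrt{c(1-\tau^2)}\Big).
\]

\begin{thm}[\textbf{Quadratic fields with a point charge}]\label{thm_model}
Let $Q$ be given by \eqref{model}, let $N\ge1$ and $\gamma=cN\ge0$, and put
\[
\ZZ_N^*=N!\,\frac{G(N+\gamma+1)}{G(\gamma+1)}\,N^{-N\gamma-N(N+1)/2}\,(1-\tau^2)^{(N-\gamma^2)/2}\,e^{N\gamma a^2/(1+\tau)}.
\]
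If $\mathsf g\ge2$, then
\begin{equation}\label{bound}
\big|\log\ZZ_N(Q)-\log\ZZ_N^*\big|\le6(N+\gamma)\,e^{-(\mathsf g-2)^2/2}.
\end{equation}
\end{thm}

\begin{rem}[Moments of characteristic polynomials]
If $X$ is a random normal matrix with potential $V$, then $\ZZ_N(Q_c)/\ZZ_N(V)=\mathbb E\prod_k|\det(X-a_k)|^{2c_kN}$. Let $\mathcal K$ be a compact set of admissible parameters. Suppose that $a_k$ is a smooth point in the droplet whenever $c\in\mathcal K$ and $c_k=0$. The function \eqref{Barnes} is $O(\gamma^{-2})$ at infinity. A covering argument therefore shows that \eqref{main} holds uniformly on $\mathcal K\cap(0,\infty)^d$, with \eqref{Barnes} summed over all $k$ and with error $O(N^{-1})$. This extends \cite[Theorem 2.8]{LW26} to real exponents and to densities that are not locally radial.
\end{rem}

\begin{rem}[The coefficient of $\log N$]
If $\omega(0,\cdot)$ is constant, then $\varkappa=(b-1)^2/(12b)$, in agreement with the solvable case $V=|z|^{2b}$. At a non-degenerate zero, where the Hessian of $\Delta V$ has eigenvalues $\lambda_1,\lambda_2>0$, we have $b=2$ and \eqref{kappa} gives
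\[
\varkappa=\frac{\lambda_1+\lambda_2}{48\sqrt{\lambda_1\lambda_2}}.
\]
Thus $C_4$ is not determined by the topology and the orders of the zeros. For example, $V=|z|^4+\epsilon|z|^2\re z^2$ satisfies (A1)--(A4) for small $\epsilon$ by Lemma~\ref{lem_deform}, and $C_4=\frac5{12}+\frac1{6\sqrt{16-9\epsilon^2}}$.
\end{rem}

\begin{rem}[Comparison with \cite{BYY26}]
For fixed parameters in the interior of Regime~I, the expansion of $\log\ZZ_N^*$ is the full expansion of \cite{BYY26}, and \eqref{bound} makes the error exponentially small. For integer $\gamma$ and $\tau=0$, an exponentially small error was obtained in \cite[Theorem 2.9]{LW26}. That the formula should persist for varying $\gamma$ was predicted by Byun for $\tau=0$; see \cite[Section 1]{LW26}. The right-hand side of \eqref{bound} tends to zero as soon as $\mathsf g\ge2\sqrt{\log(N+\gamma)}$. This allows $c\to0$, a charge approaching the edge, and $\tau\to1$ with $N(1-\tau)$ as small as a constant times $\gamma+\log N$. The proof uses neither Theorem~\ref{thm_reg} nor the asymptotic results of \cite{BYY26}.
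\end{rem}

\begin{rem}[Limitations]
In Theorem~\ref{thm_main} the marked points are fixed and lie off the boundary; for bounded exponents, \cite{BDHK25} allows mesoscopic separations. We do not treat colliding boundary curves, disconnected droplets, or zeros such as $x^2+y^4$. Theorem~\ref{thm_model} says nothing useful for bounded $\mathsf g$, and the formula is then false in general. Indeed, for $\gamma=1$ the ratio $\ZZ_N(Q)/\ZZ_N^*$ is the normalised one-point density of an elliptic Ginibre ensemble at $a$. This does not tend to $1$ in the edge or weakly non-Hermitian scaling limits \cite[Section 2.3]{BF25}.
\end{rem}

\subsection{Strategy of the proof}
Removing a particle and adding a unit charge at $a_k$ changes the partition function by the value of an extremal problem; see \eqref{step}. This identity is a case of \cite{AV03}. Products of such values, which are the norms of the root functions of \cite{HW20}, are also the basis of \cite{LW26}. The argument has three steps.
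\begin{itemize}
\item We estimate the extremal values uniformly, down to zero charge (Proposition~\ref{prop_small}). We use a self-similar hole in general and a normal form at smooth points.
\item We iterate towards a \emph{macroscopic} hole, whereas \cite{LW26} iterates towards zero charge. This is why the exponents need not be integers, and why the final droplet is regular even if $\Delta V(a_k)=0$.
\item The final potential depends on $N$. A Baire category argument supplies the uniformity of Theorem~\ref{thm_reg} that is needed there (Lemma~\ref{lem_uniform}).
\end{itemize}
For Theorem~\ref{thm_model} we follow the deformation path of \cite{BYY26}, first in $a$ and then in $\tau$. We replace the asymptotics of orthogonal polynomials by exact trace identities and a single $\db$-estimate.

\subsection*{Organisation of the paper}
Section~\ref{sec_prelim} describes the droplets and the extremal problems. Section~\ref{sec_proof} proves Theorems~\ref{thm_main} and~\ref{thm_zero} from two propositions, which are established in Section~\ref{sec_norms}. Section~\ref{sec_model} proves Theorem~\ref{thm_model}. The letters $C$ and $\delta$ denote positive constants that may change from line to line.

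\section{Preliminaries: free boundaries and extremal problems}\label{sec_prelim}

\subsection{Deformation of a free boundary}

\begin{lem}\label{lem_deform}
Let $W_\theta(w)$ be real-valued and real-analytic in $(w,\theta)$ near $\T\times\{0\}$. Suppose that $W_0=\partial W_0=0$ and $\Delta W_0>0$ on $\T$. For small $\theta$ there are functions $\psi_\theta,g_\theta$, holomorphic in a fixed neighbourhood of $\overline\D$ and real-analytic in $\theta$, with $\psi_0(w)=w$, $\psi_\theta(0)=0$ and $g_0=0$, such that $W_\theta\circ\psi_\theta-2\re g_\theta$ and its gradient vanish on $\T$.
\end{lem}

\begin{proof}
Write $f^*(w)=\overline{f(1/\bar w)}$, and regard $W_\theta$ as a holomorphic function of $(w,\bar w)$. Fix $\mathsf r>1$ close to $1$. Let $\mathcal X$ be the real Banach space of series $P=\sum_{j\ge0}p_jw^j$ with $p_0\in\R$ and $\sum|p_j|\mathsf r^j<\infty$. For small $P$ put
\[
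\psi=w(1+P),\qquad H=w\psi'\,\partial W_\theta(\psi,\psi^*),
\]
and let $[H]_-$ be the part of the Laurent series of $H$ with non-positive powers. The map $(P,\theta)\mapsto H$ is real-analytic with values in the Wiener algebra of the circle $|w|=1/\mathsf r$. The derivative $\psi'$ causes no loss, since this circle lies well inside the domain of $\psi$. The constant term of $H$ is real, because $\int_\T\mathrm{d}(W_\theta\circ\psi)=0$. Hence $(P,\theta)\mapsto[H]_-^*$ is a real-analytic map into $\mathcal X$, and it vanishes at $(0,0)$.

Differentiating $\partial W_0(w,1/w)=0$ gives $w^2\partial^2W_0=\Delta W_0$ at $(w,1/w)$. So the derivative of $[H]_-$ with respect to $P$ at $(0,0)$ is
\[
P\mapsto\big[\Delta W_0(w,1/w)\,(P+P^*)\big]_- .
\]
This is an isomorphism. Indeed, the bracketed function is real on $\T$, so it is determined by its non-positive part, and $\Delta W_0(w,1/w)$ has no zeros in $1/\mathsf r\le|w|\le\mathsf r$. The implicit function theorem gives $\psi_\theta$ with $[H]_-=0$. Take $g_\theta'=H/w$, and choose $g_\theta(0)\in\R$ so that $2\re g_\theta=W_\theta\circ\psi_\theta$ on $\T$.
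\end{proof}

\subsection{The self-similar hole}
We normalise the point mass $\delta_0$ by $\Delta\log|u|^2=\delta_0$.

\begin{lem}\label{lem_self}
Let $\omega_*(re^{i\phi})=r^{2b-2}\omega_0(\phi)$, with $b>0$ and $\omega_0$ positive and real-analytic. There are a Jordan domain $\Omega_*\ni0$ with regular real-analytic boundary and a function $U\in C^1(\C\setminus\{0\})$ such that
\[
\Delta U=\omega_*1_{\Omega_*}-\delta_0,\qquad U>0\ \text{ in }\Omega_*,\qquad U=0\ \text{ off }\Omega_*.
\]
\end{lem}

\begin{proof}
For a real function $v(\vartheta)$ on $\T$, let $\tilde v$ be its conjugate function. Then $\partial_nv=\tilde v'$ is the normal derivative of its harmonic extension. We first solve
\begin{equation}\label{selfeq}
1+\partial_nv=\frac{b\,e^{-2bv}}{\omega_0(\vartheta+\tilde v)}.
\end{equation}
Define $m_\pm$ by $e^{2bm_+}=b/\min\omega_0$ and $e^{2bm_-}=b/\max\omega_0$, and let $[v]$ be $v$ truncated to $[m_-,m_+]$. The map
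\[
v\mapsto(1+\partial_n)^{-1}\Big([v]-1+\frac{b\,e^{-2b[v]}}{\omega_0(\vartheta+\tilde v)}\Big)
\]
is continuous on $L^2(\T)$, and its image is bounded in $H^1(\T)$. By Schauder's theorem it has a fixed point $v$, which then lies in $H^2(\T)$. At a maximum of $v$ we have $\partial_nv\ge0$. If $v>m_+$ there, the equation would give $v\le v+\partial_nv\le m_+$, a contradiction. Likewise $v\ge m_-$. Thus $v$ solves \eqref{selfeq}, and it is smooth by bootstrapping.

Let $\psi(w)=we^{v+i\tilde v}$, extended holomorphically to $\D$. By \eqref{selfeq}, $\re(w\psi'/\psi)>0$. So $\psi$ maps $\D$ conformally onto a star-shaped domain $\Omega_*$ with smooth boundary. In the coordinates $u=t^{1/2b}\psi(e^{i\vartheta})$, equation \eqref{selfeq} says that $\omega_*\ud A=\mathrm{d}t\ud\vartheta/2\pi$. Hence $\omega_*1_{\Omega_*}\ud A$ is the integral over $0<t<1$ of the harmonic measures of the domains $t^{1/2b}\Omega_*$, seen from $0$.

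Let $G_t=-\log|\psi^{-1}(t^{-1/2b}u)|^2$ in $t^{1/2b}\Omega_*$, and $G_t=0$ outside. Then $U=\int_0^1G_t\ud t$ has the required Laplacian and sign. It is $C^1$ away from $0$, so it has zero Cauchy data on the smooth curve $\partial\Omega_*$. Inside, near this curve, it solves $\Delta U=\omega_*$ with a positive analytic right-hand side. Such a free boundary is analytic by \cite[Theorem 1]{KN77}.
\end{proof}

\subsection{Droplets near an admissible potential}
We let the total mass vary as well. For $x=(\nu,c)$, let $S_x$ be the droplet of $Q_c/\nu$, and let $\check Q_x$ be $\nu$ times its equilibrium potential. Let $X$ be the intersection of a small open box centred at $(1,c^0)$ with $\{c_1,\dots,c_d>0\}$. We choose the box so small that all the estimates below hold on a slightly larger one.

\begin{lem}\label{lem_droplets}
For $x\in X$, the potential $Q_c/\nu$ satisfies \textup{(A1)--(A3)} and $S_x$ contains no marked point. The components of $\widehat\C\setminus S_x$ are the following.
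\begin{enumerate}
\item[\textup{(i)}] For each component $\Omega$ of $\widehat\C\setminus S$, a nearby domain $\Omega_x$. Its Riemann map and the harmonic function $\check Q_x|_{\Omega_x}$ continue across the boundary, and are real-analytic in $x$ in a full neighbourhood of $(1,c^0)$. In $\Omega_x$, away from the boundary, $Q_c-\check Q_x\ge\delta\log(2+|z|)$.
\item[\textup{(ii)}] For each $k\in J$, a hole $a_k+\rho\,\Omega^\rho$ with $\rho=c_k^{1/2b_k}$, in which
\[
(Q_c-\check Q_x)(a_k+\rho u)=c_kU_\rho(u).
\]
Here $\Omega^\rho$ and $U_\rho$ depend only on $k$ and $\rho$, and $(\Omega^0,U_0)=(\Omega_*,U)$. The Riemann map of $\Omega^\rho$, the continuation of $U_\rho$ across $\partial\Omega^\rho$, and $\mathfrak a_0(\rho):=\lim_{u\to0}(U_\rho+\log|u|^2)$ are real-analytic at $\rho=0$. In $\Omega^\rho$, away from the boundary, $U_\rho\ge\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
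We construct a candidate for $\check Q_x$. In case (i), $\check Q|_\Omega$ continues harmonically across $\partial\Omega$ and agrees with $Q$ to first order there. Pull back $Q_c-\check Q|_\Omega$ by a Riemann map of $\Omega$, and apply Lemma~\ref{lem_deform}. If $\Omega$ is unbounded, first subtract $(\nu-1)\log|z-z_0|^2$, with $z_0$ interior to $S$. This gives $\Omega_x$ and a harmonic function $\check Q_x$ in it, which agrees with $Q_c$ to first order on $\partial\Omega_x$ and has the right growth.

In a fixed collar of the boundary, $Q_c-\check Q_x$ is comparable to the squared distance to $\partial\Omega_x$, because $\Delta V>0$. In the rest of $\Omega_x$ the lower bound follows from (A1) by perturbation. Near a marked point $a_l$ we use that $Q_c$ is uniformly large if $c^0_l>0$, and that $-c_l\log|z-a_l|\ge0$ if $c_l^0=0$.

In case (ii), fix $L$ with $\overline\Omega_*\subset D(0,L)$ and set
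\begin{equation}\label{Wrho}
\omega_\rho(re^{i\phi})=r^{2b-2}\omega(\rho r,\phi),\qquad W_\rho(u)=\int_{|v|<L}\log|u-v|^2\,\omega_\rho(v)\ud A(v).
\end{equation}
Then $c_k^{-1}Q_c(a_k+\rho u)-W_\rho(u)+\log|u|^2$ is harmonic in $|u|<L$. The function $W_\rho$ is holomorphic in $\rho$ near $0$. It is jointly analytic near $\partial\Omega_*$, since locally it differs by a harmonic function from the solution obtained by integrating $\omega_\rho$ in $u$ and $\bar u$. By Lemma~\ref{lem_self}, $H_0=W_0-\log|u|^2-U$ is harmonic in $\Omega_*$, and it continues across the boundary. Apply Lemma~\ref{lem_deform} to the pull-back of $W_\rho-\log|u|^2-H_0$. We obtain $\Omega^\rho$ and $U_\rho=W_\rho-\log|u|^2-H_\rho$, with $H_\rho$ harmonic. Positivity follows by perturbation as before. In the hole we put $\check Q_x=Q_c-c_kU_\rho$, which is harmonic.

On the remaining set $S_x$ put $\check Q_x=Q_c$. The resulting function is $C^{1,1}$, has Laplacian $\Delta V\cdot1_{S_x}$, equals $\nu\log|z|^2+O(1)$ at infinity, and is smaller than $Q_c$ off $S_x$. These are the variational conditions that characterise the equilibrium potential.
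\end{proof}

\begin{lem}\label{lem_fixed}
For each fixed $x\in X$, we have $\log\ZZ_n(Q_c/\nu)=\mathsf F_n[Q_c/\nu]+O(n^{-1})$.
\end{lem}

\begin{proof}
In this proof write $Q=Q_c/\nu$. Only the global $C^2$ condition of Theorem~\ref{thm_reg} can fail. Let $\mathcal O$ be a neighbourhood of $S_x$, and let $\ZZ_n^{\mathcal O}$ be the partition function restricted to $\mathcal O$. For $\deg f<n$, the sub-mean value inequality at scale $n^{-1/2}$ gives
\[
|f|^2\le Cn\,e^{n\check Q}\int_{\mathcal O}|f|^2e^{-nQ}\ud A
\]
on $S_x$, and the maximum principle extends this to $\C$. Write both partition functions as Gram determinants in a basis that is orthonormal on $\mathcal O$. Since $\det(I+B)\le e^{\tr B}$ for $B\ge0$, we get
\[
0\le\log\big(\ZZ_n/\ZZ_n^{\mathcal O}\big)\le Cn\int_{\C\setminus\mathcal O}e^{-n(Q-\check Q)}\ud A=O(e^{-\delta n}).
\]
So we may change $Q$ outside a small $\mathcal O$ into a $C^2$ potential satisfying (A1), and apply Theorem~\ref{thm_reg}.
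\end{proof}

\subsection{Extremal problems}
For an integer $n$ and $\gamma\in(0,\infty)^d$, put $x=(\nu,c)=(n,\gamma)/N$. We use the norm and inner product of $L^2(e^{-NQ_c}\ud A)$. Let
\[
D_N(n,\gamma)=\det\big[\langle z^i,z^j\rangle\big]_{i,j=0}^{n-1}=\frac{\ZZ_n(Q_c/\nu)}{n!}.
\]
For $1\le k\le d$, let $\ell_k(f)=f(a_k)$, and let $e_k$ be the $k$-th unit vector. For $k=0$, let $a_0=\infty$, $\ell_0(f)=\lim_{z\to\infty}z^{-n}f(z)$ and $e_0=0$. Then
\begin{equation}\label{step}
D_N(n+1,\gamma)=h_k\,D_N(n,\gamma+e_k),\qquad h_k=\min\{\|f\|^2:\deg f\le n,\ \ell_k(f)=1\}.
\end{equation}
For $k\ge1$ this follows by using the basis $(z-a_k)z^j$, $0\le j<n$, completed by the constant $1$. For $k=0$ it is the usual formula for the norm of an orthogonal polynomial.

We shall use H\"ormander's estimate \cite{Hor65} in the following form; cf.\ \cite{AHM10}. Let $\varphi$ be a subharmonic $C^{1,1}$ function on $\C$. Let $g$ be bounded, with compact support on which $\Delta\varphi$ is bounded away from zero. Then $\db v=g$ has a solution with
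\begin{equation}\label{Hor}
\int|v|^2e^{-\varphi}\ud A\le\int\frac{|g|^2}{\Delta\varphi}e^{-\varphi}\ud A.
\end{equation}

\begin{lem}\label{lem_quasi}
Let $x'=(n,\gamma+e_k)/N\in X$. Let $q$ be smooth, with $\db q$ supported in $S_{x'}$, $q=O(z^n)$ at infinity, and $\ell_k(q)=1$. Suppose that
\begin{equation}\label{q1}
\big\|(N\Delta V)^{-1/2}\,\db q\big\|\le\varepsilon\|q\|.
\end{equation}
Then $h_k\le(1+\varepsilon)^2\|q\|^2$. Suppose moreover that $\varepsilon$ is small and that, for some $K\in\C$,
\begin{equation}\label{q2}
|\langle f,q\rangle-K\ell_k(f)|\le\varepsilon\|f\|\|q\|\qquad\text{whenever }\deg f\le n.
\end{equation}
Then $h_k=|K|(1+O(\varepsilon))$.
\end{lem}

\begin{proof}
Let $\pi_k=z-a_k$ for $k\ge1$, and $\pi_0=1$. Solve $\db v=\db q/\pi_k$ by \eqref{Hor} with $\varphi=N\check Q_{x'}$. As $e^{-\varphi}\asymp|z|^{-2n}$ at infinity, we have $v=O(z^{n-2})$. So $p=q-\pi_kv$ is a polynomial of degree at most $n$ with $\ell_k(p)=1$. We have $|\pi_k|^2e^{-NQ_c}\le e^{-\varphi}$, with equality on $S_{x'}$. Hence $\|p-q\|\le\varepsilon\|q\|$, which proves the first claim.

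Taking $f=p$ in \eqref{q2} gives $|K|=(1+O(\varepsilon))\|q\|^2$. Taking for $f$ the minimiser in \eqref{step} gives $|K|\le(1+\varepsilon)h_k^{1/2}\|q\|$. The second claim follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm_main} and~\ref{thm_zero}}\label{sec_proof}

The next two propositions are proved in Section~\ref{sec_norms}. All their estimates are uniform for $x=(n,\gamma)/N\in X$.

\begin{prop}[\textbf{Points outside the droplet}]\label{prop_outer}
Let $k\in\{0,\dots,d\}\setminus J$. There are functions $f_0,f_1,f_2$, real-analytic near $(1,c^0)$, such that
\begin{equation}\label{hexp}
\log h_k=Nf_0(x)-\tfrac12\log N+f_1(x)+N^{-1}f_2(x)+O(N^{-2}).
\end{equation}
\end{prop}

\begin{prop}[\textbf{Small holes}]\label{prop_small}
Let $k\in J$. Write $b=b_k$, $s=\gamma_k$, $t=s/N$, $\rho=t^{1/2b}$ and $V_k=V(a_k)-2\sum_{l\ne k}c_l\log|a_k-a_l|$.
\begin{enumerate}
\item[\textup{(i)}] There are $s_0>0$ and functions $\mathfrak a_j$, real-analytic at $0$, such that for $s\ge s_0$,
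\[
\log h_k=-NV_k+2(s+1)\log\rho+s\,\mathfrak a_0(\rho)-\tfrac12\log s+\mathfrak a_1(\rho)+s^{-1}\mathfrak a_2(\rho)+O(s^{-2}).
\]
\item[\textup{(ii)}] The function $\mathsf h$ in \eqref{hlocal} is finite, positive and continuous on $[0,\infty)$. For each $s_1>0$, uniformly for $0<s\le s_1$,
\[
\log h_k=-NV_k-\frac{s+1}b\log N+\log\mathsf h(s)+o(1).
\]
\item[\textup{(iii)}] If $a_k$ is smooth, there are functions $\mathfrak g_j$, real-analytic at $0$, such that for all $s>0$,
\[
\log h_k=-NV_k+\log\frac{\Gamma(s+1)}{N^{s+1}}+N\mathfrak g_0(t)+\mathfrak g_1(t)+N^{-1}\mathfrak g_2(t)+O(N^{-2}).
\]
\end{enumerate}
\end{prop}

Define
\[
\Phi_N(n,\gamma)=\mathsf F_n[Q_c/\nu]-\big(n\log n-n+\tfrac12\log(2\pi n)\big),\qquad\EE_N=\log D_N-\Phi_N .
\]
By Stirling's formula, $\EE_N(n,\gamma)=\log\ZZ_n(Q_c/\nu)-\mathsf F_n[Q_c/\nu]+O(N^{-1})$. From \eqref{FN},
\begin{equation}\label{Phi}
\Phi_N(n,\gamma)=N^2d_0(x)+Nd_1(x)+d_2(x)-\Big(\frac n2+\frac{\chi(S_x)}{12}\Big)\log N,
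\end{equation}
where $\chi(S_x)=\chi(S)-|J|$. Let $X_\epsilon=\{x\in X:c_k>\epsilon\text{ for all }k\in J\}$. By Lemma~\ref{lem_droplets}, the functions $d_j$ are smooth on $X$, with bounded derivatives on each $X_\epsilon$. For the energy this follows from the identity $2I_Q[\mu_Q]=\int Q\ud\mu_Q+\lim_{z\to\infty}(\check Q-\log|z|^2)$. By \eqref{step},
\begin{equation}\label{incr}
\EE_N(n+1,\gamma)-\EE_N(n,\gamma+e_k)=\log h_k-\big(\Phi_N(n+1,\gamma)-\Phi_N(n,\gamma+e_k)\big).
\end{equation}

\begin{lem}[\textbf{Uniformity for macroscopic holes}]\label{lem_uniform}
Fix a small $\epsilon>0$. Uniformly for $(n,\gamma)/N\in X_\epsilon$, the increments \eqref{incr} are $O(N^{-2})$ for $0\le k\le d$, and $\EE_N(n,\gamma)=O(N^{-1})$.
\end{lem}

\begin{proof}
On $X_\epsilon$, Proposition~\ref{prop_small}(i) also has the form \eqref{hexp}. By \eqref{Phi} and Taylor's formula, the increment \eqref{incr} therefore equals
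\[
N\beta_0(x)+\beta_1(x)+N^{-1}\beta_2(x)+O(N^{-2})
\]
with continuous $\beta_j$; the terms in $\log N$ cancel. Take two rational points of $X_\epsilon$ on a line with direction $(-1,e_k)$, and let $N$ run through the multiples of a common denominator. By Lemma~\ref{lem_fixed} at the two points, the sum of the increments between them tends to zero. Hence $\beta_0$ has zero integral over every such segment, and so $\beta_0\equiv0$. The same argument then gives $\beta_1\equiv0$, and then $\beta_2\equiv0$.

For each $n$, the function $x\mapsto n\,|\log\ZZ_n(Q_c/\nu)-\mathsf F_n[Q_c/\nu]|$ is continuous on $X_\epsilon$. By Lemma~\ref{lem_fixed} these functions are pointwise bounded. By Baire's theorem they are uniformly bounded on some ball $B\subset X_\epsilon$. Thus $\EE_N=O(N^{-1})$ when $(n,\gamma)/N\in B$. The steps $\pm(-1,e_k)$, $0\le k\le d$, allow us to change $n$, or any one $\gamma_k$, by $\pm1$. For large $N$ we can thus move from any point of $NX_\epsilon$ into $NB$ in $O(N)$ steps, changing each $\gamma_k$ monotonically. Each step changes $\EE_N$ by $O(N^{-2})$.
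\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $k\in J$, and denote the increment \eqref{incr} by $\mathsf e_N(s)$, where $s=\gamma_k$. The estimates below are uniform in the other parameters. For $t$ bounded below, Proposition~\ref{prop_small}(i) gives \eqref{hexp} with
\begin{equation}\label{fj}
f_0=-V_k+t\big(2\log\rho+\mathfrak a_0(\rho)\big),\qquad f_1=2\log\rho-\tfrac12\log t+\mathfrak a_1(\rho),\qquad f_2=\mathfrak a_2(\rho)/t.
\end{equation}
Restrict the $d_j$ to a line with direction $(-1,e_k)$, parametrised by $t=c_k$. Note that $V_k$ is constant on it. Since $\epsilon$ is arbitrary in Lemma~\ref{lem_uniform}, the vanishing of $\beta_0,\beta_1,\beta_2$ gives, for all $t>0$ on this line,
\[
-d_0'=f_0,\qquad-d_1'=f_1-\tfrac12f_0',\qquad-d_2'=f_2-\tfrac12f_1'+\tfrac1{12}f_0''.
\]
Consequently, for every $s>0$ we have the exact formula
\begin{equation}\label{eN}
\mathsf e_N(s)=\log h_k-\int_s^{s+1}\Lambda(y)\ud y,
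\end{equation}
where, with the $f_j$ evaluated at $y/N$,
\[
\Lambda(y)=Nf_0-\tfrac12\log N+f_1-\tfrac12f_0'+N^{-1}\big(f_2-\tfrac12f_1'+\tfrac1{12}f_0''\big).
\]
For arbitrary smooth $f_j$, Taylor's formula gives
\begin{equation}\label{Taylor}
\int_s^{s+1}\Lambda\ud y=Nf_0(t)-\tfrac12\log N+f_1(t)+\frac{f_2(t)}N+O\Big(N^{-2}\sup_{[t,t+1/N]}\big(|f_0'''|+|f_1''|+|f_2'|\big)\Big).
\end{equation}
For the functions \eqref{fj} the supremum is $O(t^{-2})$. So Proposition~\ref{prop_small}(i) yields
\begin{equation}\label{tail}
|\mathsf e_N(s)|\le Cs^{-2},\qquad s\ge s_0.
\end{equation}

Next let $0<y\le s_1+1$ and $\rho=(y/N)^{1/2b}$. By \eqref{fj} there are functions $\mathfrak b_1,\mathfrak b_2$, analytic at $0$, such that
\begin{align*}
\Lambda(y)&=-NV_k+(2y+1)\log\rho+y\,\mathfrak a_0(\rho)-\tfrac12\log y+\mathfrak b_1(\rho)+\mathfrak b_2(\rho)/y\\
&=-NV_k-\frac{2y+1}{2b}\log N+\mathsf P'(y)+O(\rho/y).
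\end{align*}
Here $\mathsf P$ is of the form \eqref{P}, for suitable constants $\alpha_j$. The integral of $\rho/y$ over $(0,s_1+1)$ is $O(N^{-1/2b})$. By \eqref{eN} and Proposition~\ref{prop_small}(ii),
\begin{equation}\label{head}
\mathsf e_N(s)-\mathsf e(s)\to0\qquad\text{uniformly for }0<s\le s_1 .
\end{equation}
Together with \eqref{tail}, this proves \eqref{e}. The constants $\alpha_j$ are unique, because the increments of $s^2$, $s$ and $\log s$ have orders $s$, $1$ and $1/s$. The value of $\alpha_2$ is computed in the next proof.

If $a_k$ is smooth, we use Proposition~\ref{prop_small}(iii) instead. By Stirling's formula,
\[
(f_0,f_1,f_2)=\Big(t\log t-t,\ \tfrac12\log(2\pi t),\ \frac1{12t}\Big)+(\mathfrak g_0-V_k,\ \mathfrak g_1,\ \mathfrak g_2).
\]
The first triple, together with $-\frac12\log N$, contributes
\[
y\log y-y+\tfrac12\log(2\pi)-\frac1{12y}-\Big(y+\frac12\Big)\log N
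\]
to $\Lambda(y)$. For the second triple, the error in \eqref{Taylor} is $O(N^{-2})$ down to $t=0$. With $\RR$ as in \eqref{Barnes}, we conclude that
\begin{equation}\label{smoothincr}
\mathsf e_N(s)=\RR(s)-\RR(s+1)+O(N^{-2})\qquad\text{for all }s>0 .
\end{equation}

Now start from $(n,\gamma)=(N,cN)$. For each $k\in J$ in turn, make $m=\lceil\epsilon N\rceil$ steps in the direction $(-1,e_k)$. If $\epsilon$ and $\mathcal U$ are small, the path stays in $NX$ and ends in $NX_\epsilon$. By Lemma~\ref{lem_uniform},
\[
\log\ZZ_N(Q_c)-\mathsf F_N[Q_c]=\sum_{k\in J}\sum_{j=0}^{m-1}\mathsf e_N(c_kN+j)+O(N^{-1}).
\]
Compare the inner sum with the series $\RR_k(c_kN)$. By \eqref{head}, the terms with $c_kN+j\le s_1$ differ in total by $o(1)$. By \eqref{tail} and \eqref{e}, the other terms contribute $O(1/s_1)$. Since $s_1$ is arbitrary, \eqref{main} follows. At a smooth point, \eqref{smoothincr} shows that the inner sum is $\RR(c_kN)+O(N^{-1})$.
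\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_zero}]
Fix a large $N$ and let $c\to c^0$ in \eqref{main}. The left-hand side converges. By Lemma~\ref{lem_droplets}, so do the coefficients of $N^2$ and $N$ in $\mathsf F_N[Q_c]$, and the terms of \eqref{F0} attached to the domains $\Omega_x$.

Consider the hole at $a_k$, $k\in J$. By (A4),
\[
|\partial\sigma|^2(a_k+re^{i\phi})=\frac{(b-1)^2+\frac14(\partial_\phi\log\omega(0,\phi))^2}{4r^2}+O(r^{-1}),
\]
so the limit \eqref{fp} exists. Also $\sigma(a_k+\rho u)=(b-1)\log\rho+\frac12\log\omega_\rho(u)$. The domains $\Omega^\rho$ converge smoothly to $\Omega_*$, and $\omega_\rho\to\omega_*$ smoothly away from $0$. Hence the hole contributes the following to \eqref{F0}, up to terms whose limits depend only on $\omega_*$.
\begin{itemize}
\item The Liouville action gives $\frac16\log\rho$.
\item The curvature term gives $\frac16(b-1)\log\rho$, since the hole has total curvature $-2\pi$.
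\item The area integral gives $-2b\varkappa\log\rho$, in addition to its finite part.
\end{itemize}
The other two boundary terms do not change when a constant is added to $\sigma$. As $2b\log\rho=\log c_k$ and each hole lowers $\chi$ by one, we obtain
\[
\mathsf F_N[Q_c]=\mathsf F_N^{\rm ren}[Q]+\sum_{k\in J}\Big(\frac{\log N}{12}+\Big(\frac1{12}-\varkappa_k\Big)\log c_k+\mathsf C_k'\Big)+o(1),\qquad c\to c^0,
\]
where $\mathsf C_k'$ depends only on $\omega_*$. On the other hand, $\RR(\gamma)=\mathsf e(\gamma)+\RR(\gamma+1)$ and $\mathsf h$ is continuous. Thus
\[
\RR(\gamma)=\alpha_2\log\gamma+\log\mathsf h(0)-\mathsf P(1)+\RR(1)+o(1),\qquad\gamma\to0.
\]
The error in \eqref{main} is bounded, and the $c_k$ tend to zero independently. So the terms in $\log c_k$ must cancel, that is, $\alpha_2=\varkappa-\frac1{12}$. What remains is the asserted formula, with $\mathsf C_k=\mathsf C_k'+\log\mathsf h(0)-\mathsf P(1)+\RR(1)$.
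\end{proof}

\section{Asymptotics of the extremal values}\label{sec_norms}

\subsection{Proofs of Propositions~\ref{prop_outer} and~\ref{prop_small}(i)}
We carry out two steps of the soft Riemann--Hilbert scheme of \cite{Hed24} (see also \cite{HW20,HW21}), keeping track of parameters. Let $\Psi$ map $\D$ conformally onto the component of $\widehat\C\setminus S_x$ containing $a_k$, with $\Psi(0)=a_k$. Continue $\Psi$, and the harmonic function $\check Q_x$, across the boundary. By Lemma~\ref{lem_droplets},
\[
N(Q_c-\check Q_x)\circ\Psi=MR,\qquad|\Psi'|^2=\rho^2\,\mathsf m,
\]
where $R$ and $\mathsf m>0$ are real-analytic near $\T$, jointly with a parameter $\theta$. If $k\notin J$, then $M=N$, $\theta=x$, and we set $\rho=1$. If $k\in J$, then $M=s$ and $\theta=\rho$. In both cases the integral of $e^{-MR}\mathsf m$ over any fixed smaller disc is $O(e^{-\delta M})$. Near $\T$ we have $R=\widehat R^2$, where $\widehat R$ is real-analytic, vanishes on $\T$, and has positive radial derivative.

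There is a zero-free holomorphic function $\mathsf v$ near the closure of the component with $|\mathsf v|^2=e^{N\check Q_x}$. In the unbounded component it has a pole of order $N\nu=n$ at infinity. If $\deg f\le n$, then $F=(f/\mathsf v)\circ\Psi$ is holomorphic near $\overline\D$, and
\[
F(0)=\frac{\ell_k(f)}{\ell_k(\mathsf v)},\qquad|f|^2e^{-NQ_c}\ud A(z)=\rho^2|F|^2e^{-MR}\,\mathsf m\ud A(w).
\]

For $j=0,1$ we seek $A_j,B_j$ holomorphic near $\overline\D$, and $Y_j$ real-analytic near $\T$, such that
\begin{equation}\label{amp}
\mathsf m\bar A_j=B_j\frac{\db\widehat R}w+Y_j\,\db R-\db Y_{j-1},\qquad Y_{-1}=0.
\end{equation}
On $\T$ the function $\db\widehat R/(w\mathsf m)$ is positive. So it equals $|T|^2$, with $T$ holomorphic and zero-free near $\overline\D$, and $T(0)>0$. On $\T$, equation \eqref{amp} becomes
\[
\overline{A_j/T}-B_jT=-\db Y_{j-1}/(\mathsf m\bar T).
\]
For $j=0$ take $A_0=T$ and $B_0=1/T$. For $j=1$ split the Fourier series of the right-hand side, with $A_1(0)=0$. In each case \eqref{amp} then defines a real-analytic $Y_j$, because $\db R=2\widehat R\,\db\widehat R$. All these functions are real-analytic in $\theta$.

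Put $A=A_0+A_1/M$, and define $B$ and $Y$ likewise. Then
\[
\mathsf m\bar Ae^{-MR}=B\frac{\db\widehat R}we^{-M\widehat R^2}-\frac1M\db\big(Ye^{-MR}\big)+\frac{\db Y_1}{M^2}e^{-MR}.
\]
Let $\Theta$ be a smooth function of $\widehat R$, equal to $1$ near $\T$ and supported in a thin annulus. Multiply by $\Theta F$ and integrate. Cauchy's formula on the level curves of $\widehat R$ and an integration by parts give
\begin{align*}
\int\Theta F\bar Ae^{-MR}\mathsf m\ud A&=F(0)B(0)\int_\R\Theta\,e^{-M\widehat R^2}\ud\widehat R\\
&\quad+\frac1M\int FYe^{-MR}\,\db\Theta\ud A+\frac1{M^2}\int\Theta F\,\db Y_1\,e^{-MR}\ud A .
\end{align*}
Let $\widetilde\Theta$ equal $1$ on $\D$ and $\Theta$ outside. Let $q$ be the multiple of $\mathsf v\cdot(\widetilde\Theta A)\circ\Psi^{-1}$ with $\ell_k(q)=1$. For large $M$ the support of $\db q$ lies in $S_{x'}$, since passing from $x$ to $x'$ moves the boundary by $O(1/M)$ in the variable $w$. On this support $R\ge\delta$, so \eqref{q1} holds with $\varepsilon=O(e^{-\delta M})$.

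We have $\int|\widetilde\Theta A|^2e^{-MR}\mathsf m\ud A\asymp M^{-1/2}$. By the Cauchy--Schwarz inequality, the term with $\db\Theta$ and the change from $\Theta$ to $\widetilde\Theta$ are exponentially small, and \eqref{q2} holds with $\varepsilon=O(M^{-2})$. Lemma~\ref{lem_quasi} now gives
\[
h_k=\frac{\rho^2}{|\ell_k(\mathsf v)|^2}\sqrt{\frac\pi M}\,\Big|\frac1{T(0)^2}+\frac{B_1(0)}{MT(0)}\Big|\,\big(1+O(M^{-2})\big).
\]
If $k\notin J$, then $N^{-1}\log|\ell_k(\mathsf v)|^2$ is an analytic function of $x$, and Proposition~\ref{prop_outer} follows. If $k\in J$, Lemma~\ref{lem_droplets}(ii) gives
\[
\log|\ell_k(\mathsf v)|^2=N\check Q_x(a_k)=NV_k-s\big(2\log\rho+\mathfrak a_0(\rho)\big),
\]
and Proposition~\ref{prop_small}(i) follows. \qed

\subsection{Proof of Proposition~\ref{prop_small}(ii)}
Put $z=a_k+N^{-1/2b}u$. Let $h^L$ be the minimum of $\int_{|u|<L}|f|^2e^{-NQ_c}\ud A(z)$ over functions $f$ holomorphic in $|u|<L$ with $f(a_k)=1$. In the variable $u$, the Laplacian of $NV$ is $\omega_\rho$ with $\rho=N^{-1/2b}$. The potentials \eqref{Wrho} converge uniformly as $\rho\to0$, and harmonic terms can be absorbed into $f$. Hence for fixed $L$,
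\begin{equation}\label{hL}
h^L=e^{-NV_k}N^{-(s+1)/b}\,\mathsf h_L(s)\,(1+o(1)),
\end{equation}
uniformly in the parameters.

Clearly $h^L\le h_k$. For the converse, let $q$ be the local minimiser multiplied by a cutoff that falls from $1$ to $0$ within $L/2<|u|<L$. If $L$ is large in terms of $s_1$, and $N$ is large, this annulus lies in $S_{x'}$ by Lemma~\ref{lem_droplets}(ii). On it $\omega_\rho\ge\delta L^{2b-2}$. So the left-hand side of \eqref{q1} is at most $CL^{-b}(h^L)^{1/2}$, while $\|q\|^2\le h^L$. Lemma~\ref{lem_quasi} gives
\[
h^L\le h_k\le(1+CL^{-b})^2h^L .
\]
Applying this and \eqref{hL} to two radii $L<L'$, we find $\mathsf h_L\le\mathsf h_{L'}\le(1+CL^{-b})^2\mathsf h_L$ on $(0,s_1]$. Each $\mathsf h_L$ is positive and continuous on $[0,\infty)$. So $\log\mathsf h_L$ converges uniformly on $[0,s_1]$, and all the claims follow. \qed

\subsection{Proof of Proposition~\ref{prop_small}(iii)}
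Take $a_k=0$. Near $0$, $V$ is the sum of a harmonic function and $|z|^2V_1$, where $V_1$ is real-analytic and $V_1(0)>0$. We work in the Banach algebra of series $\eta=\sum\eta_{ij}z^i\bar z^j$ with $\sum|\eta_{ij}|r^{i+j}<\infty$. The radius $r$ is small, and we decrease it whenever a derivative is taken.

The operator $\mathsf T\eta=\sum\eta_{i+1,j+1}z^i\bar z^j$ is bounded. By the implicit function theorem, the equation $e^\eta-t\,\mathsf T\eta=V_1$ has a real solution $\eta$, analytic in $t$, with $\eta=\log V_1$ at $t=0$. Put $\xi=|z|^2e^\eta$. Then
\[
|z|^2V_1-t\log|z|^2=\xi-t\log\xi+t\big(\eta-|z|^2\,\mathsf T\eta\big),
\]
and the last term is harmonic. We thus have the normal form
\begin{equation}\label{normal}
e^{-NQ_c}=e^{-NV_k-s\eta(0)}\,|\mathsf v|^{-2}\,\xi^se^{-N\xi},
\end{equation}
where $\mathsf v$ is holomorphic and zero-free near $0$, with $\mathsf v(0)=1$.

Let $\lambda=\db\xi/z=e^\eta(1+\bar z\db\eta)$, which is invertible in the algebra. Consider the map
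\[
\mathcal T_t(A,B,Y)=\bar A-\lambda B-\lambda\,(|z|^2-te^{-\eta})\,Y,
\]
where $A$ and $B$ are holomorphic and $A(0)=0$. For $t=0$ it is an isomorphism onto the algebra. Indeed, setting $\bar z=0$ determines $B$, setting $z=0$ then determines $A$, and the remainder is divisible by $z\bar z$. Hence $\mathcal T_t$ is invertible for small $t$, with inverse analytic in $t$. Solve
\[
\mathcal T_t(A_0,B_0,Y_0)=-1,\qquad\mathcal T_t(A_1,B_1,Y_1)=-\db(\bar zY_0).
\]
Note that $B_0(0)=1/V_1(0)$ at $t=0$. With $A=1+A_0+A_1/N$, $B=B_0+B_1/N$ and $Y=Y_0+Y_1/N$, we obtain
\[
\bar A\,\xi^se^{-N\xi}=B\frac{\db\xi}z\,\xi^se^{-N\xi}-\frac1N\db\big(\bar zY\xi^se^{-N\xi}\big)+\frac{\db(\bar zY_1)}{N^2}\,\xi^se^{-N\xi}.
\]

Fix a small $\xi_0>0$. Let $\Theta(\xi)$ be a cutoff equal to $1$ for $\xi\le\xi_0$ and to $0$ for $\xi\ge2\xi_0$, and put $q=\Theta A\mathsf v$. If $X$ is small, then $t\le\xi_0/2$ and $\db q$ is supported in $S_{x'}$. Let $\mathfrak n=\Gamma(s+1)N^{-s-1}$. Since $\xi$ has a non-degenerate minimum at $0$,
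\[
\int|\Theta A|^2\xi^se^{-N\xi}\ud A\asymp\mathfrak n,\qquad\text{while}\qquad\int_{\xi_0}^\infty\xi^se^{-N\xi}\ud\xi\le Ce^{-\delta N}\mathfrak n .
\]
For $F=f/\mathsf v$, Cauchy's formula on the level curves of $\xi$ gives
\[
\int\Theta FB\frac{\db\xi}z\,\xi^se^{-N\xi}\ud A=F(0)B(0)\int_0^\infty\Theta\,\xi^se^{-N\xi}\ud\xi .
\]
The other two terms are estimated as in the first subsection. So \eqref{q1} and \eqref{q2} hold with $\varepsilon=O(N^{-2})$. By Lemma~\ref{lem_quasi} and \eqref{normal},
\[
h_k=e^{-NV_k-s\eta(0)}\,\mathfrak n\,\big|B_0(0)+N^{-1}B_1(0)\big|\,\big(1+O(N^{-2})\big).
\]
Since $\eta(0)$, $B_0(0)$ and $B_1(0)$ are analytic in $t$, this is the claim. \qed

\section{The quadratic fields with a point charge}\label{sec_model}

In this section, norms and inner products refer to the measure $|w|^{2\gamma}e^{-|w|^2}\ud A$. The monomials are orthogonal, with $\|w^j\|^2=\Gamma(j+\gamma+1)$. Put
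\[
\beta=a\sqrt{\frac N{1-\tau^2}},\qquad E(w)=e^{\tau w^2/2-(1-\tau)\beta w},\qquad\mathcal D(\beta,\tau)=\det\big[\langle Ew^i,Ew^j\rangle\big]_{i,j=0}^{N-1}.
\]
The substitution $w=(z-a)\sqrt{N/(1-\tau^2)}$ gives
\[
\ZZ_N(Q)=N!\,\Big(\frac{1-\tau^2}N\Big)^{N\gamma+N(N+1)/2}e^{-N(1-\tau)\beta^2}\,\mathcal D(\beta,\tau).
\]
Therefore $\ZZ_N(Q)/\ZZ_N^*=\mathcal D/\mathcal D^*$, where
\[
\mathcal D^*(\beta,\tau)=\frac{G(N+\gamma+1)}{G(\gamma+1)}(1-\tau^2)^{-(N+\gamma)^2/2}\,e^{(N+\gamma)(1-\tau)\beta^2}.
\]
Note that $\mathcal D(0,0)=\mathcal D^*(0,0)$. In the variable $w$, the hole is $|w|<\sqrt\gamma$. The ellipse has centre $-\beta$ and semi-axes $\mathsf a_\pm=\sqrt{(N+\gamma)(1\pm\tau)/(1\mp\tau)}$.

Let $\Pi$ be the orthogon projection onto $\mathcal W=\{Ep:\deg p<N\}$. Put $E_1=(E-1)/w$ and, when $\beta=0$, $E_2=(E-1)/w^2$. Let $r_j=E_j-\Pi E_j$.

\begin{lem}[\textbf{Deformations of the free energy}]\label{lem_ward}
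We have
\begin{align*}
\partial_\beta\log(\mathcal D/\mathcal D^*)&=2\gamma\,r_1(0),\\
(1-\tau^2)\,\partial_\tau\log(\mathcal D/\mathcal D^*)\big|_{\beta=0}&=-\gamma(\gamma-1)\,r_2(0)-\gamma(\gamma+1)\,r_1'(0).
\end{align*}
\end{lem}

\begin{proof}
Let $\mathsf S$ be multiplication by $w$ on square-integrable entire functions, and let $T_j=\tr\Pi\mathsf S^j\Pi$. This number is real by symmetry. Differentiating the Gram determinant gives $\partial_\beta\log\mathcal D=-2(1-\tau)T_1$ and, at $\beta=0$, $\partial_\tau\log\mathcal D=T_2$.

Let $\mathsf L=\partial+\gamma/w$, and let $[\,\cdot\,]_+$ delete the principal part at $0$. Testing on monomials shows that $\mathsf S^{*j}f=[\mathsf L^jf]_+$. Since $\tau<1$, this applies to $f\in\mathcal W$. Thus
\[
\mathsf S^*(Ep)=\tau wEp-(1-\tau)\beta Ep+E\,[\mathsf Lp]_++\gamma\,p(0)E_1 .
\]
Apply $\Pi$ and take the trace over $\mathcal W$. The left-hand side gives $\overline{T_1}=T_1$. The map $p\mapsto[\mathsf Lp]_+$ is nilpotent. The last term has rank one and trace $\gamma(\Pi E_1)(0)$, and $E_1(0)=-(1-\tau)\beta$. Hence
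\[
(1-\tau)T_1=-(N+\gamma)(1-\tau)\beta-\gamma\,r_1(0),
\]
which is the first identity.

For $\beta=0$ we have $\mathsf L^2(Ep)=E\big(\mathsf L^2+\tau(2w\partial+2\gamma+1)+\tau^2w^2\big)p$, and
\[
[E\,\mathsf L^2p]_+=E\,[\mathsf L^2p]_++\gamma(\gamma-1)\,p(0)E_2+\gamma(\gamma+1)\,p'(0)E_1 .
\]
Taking traces in the same way,
\[
T_2=\tau^2T_2+\tau(N^2+2N\gamma)+\gamma(\gamma-1)(\Pi E_2)(0)+\gamma(\gamma+1)(\Pi E_1)'(0).
\]
As $E_2(0)=E_1'(0)=\tau/2$, this is the second identity.
\end{proof}

\begin{lem}\label{lem_approx}
Suppose that $\gamma>0$, and that the ellipse contains the disc $|w|\le\sqrt\gamma+\mathsf g$ with $\mathsf g\ge2$. Let $\varepsilon=e^{-(\mathsf g-2)^2/2}$. Then
\[
\|r_j\|\le2\,\varepsilon\,(\gamma+1)^{-j/2}\,\Gamma(\gamma+1)^{1/2}.
\]
\end{lem}

\begin{proof}
The parameters lie in Regime~I, so the droplet is the ellipse minus the hole. The equilibrium potential thus provides a subharmonic $C^{1,1}$ function $\varphi$ with three properties. First, $e^{-\varphi}\ge|E|^2|w|^{2\gamma}e^{-|w|^2}$, with equality on the droplet. Second, $\Delta\varphi=1$ on the droplet. Third, $\varphi=N\log|w|^2+O(1)$ at infinity.

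Let $\Theta$ be a smooth radial cutoff with $0\le\Theta\le1$ and $|\db\Theta|\le1$, equal to $1$ for $|w|\le\sqrt\gamma+\mathsf g-1$ and to $0$ for $|w|\ge\sqrt\gamma+\mathsf g$. By \eqref{Hor} there is a solution of $\db v=-\db\Theta/(w^jE)$ with $\|Ev\|\le\|w^{-j}\db\Theta\|$ and $v=O(w^{N-2})$. Then $p=(1-\Theta/E)/w^j-v$ is a polynomial of degree less than $N$, and
\[
\|r_j\|\le\|E_j-Ep\|=\big\|(\Theta-1)w^{-j}+Ev\big\|\le\|(1-\Theta)w^{-j}\|+\|w^{-j}\db\Theta\| .
\]
Both functions on the right are supported in $|w|\ge\sqrt{\gamma+1}+\mathsf g-2$. It remains to use Chernoff's bound for the Gamma distribution. For $y\ge k=\gamma+1$,
\[
\frac1{\Gamma(k)}\int_y^\infty t^{k-1}e^{-t}\ud t\le(y/k)^ke^{k-y}\le e^{-(\sqrt y-\sqrt k)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_model}]
For $\gamma=0$, Lemma~\ref{lem_ward} gives $\mathcal D=\mathcal D^*$. Let $\gamma>0$. We first decrease $\beta$ to $0$ and then decrease $\tau$ to $0$. The ellipse is convex and centrally symmetric, and $\mathsf a_-$ increases as $\tau$ decreases. So the hypothesis of Lemma~\ref{lem_approx} holds along the whole path, with the same $\mathsf g$.

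Every entire $r$ satisfies $|r(0)|^2\le\|r\|^2/\Gamma(\gamma+1)$ and $|r'(0)|^2\le\|r\|^2/\Gamma(\gamma+2)$. Hence the right-hand sides in Lemma~\ref{lem_ward} are bounded by $4\sqrt\gamma\,\varepsilon$ and $4\gamma\varepsilon$, respectively. At the initial point, $\beta\le\mathsf a_+$, $\mathsf a_-\ge\sqrt\gamma$ and $\mathsf a_+\mathsf a_-=N+\gamma$. Integrating along the path,
\[
|\log(\mathcal D/\mathcal D^*)|\le4\sqrt\gamma\,\mathsf a_+\varepsilon+2\gamma\varepsilon\log\frac{\mathsf a_+}{\mathsf a_-}\le4(N+\gamma)\varepsilon+2\gamma\varepsilon\log\frac{N+\gamma}\gamma\le6(N+\gamma)\varepsilon .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV03} G. Akemann and G. Vernizzi, \emph{Characteristic polynomials of complex random matrix models}, Nuclear Phys. B \textbf{660} (2003), 532--556.

\bibitem{ACC26} Y. Ameur, C. Charlier and J. Cronvall, \emph{Free energy and fluctuations in the random normal matrix model with spectral gaps}, Constr. Approx. \textbf{63} (2026), 279--335.

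\bibitem{AHM10} Y. Ameur, H. Hedenmalm and N. Makarov, \emph{Berezin transform in polynomial Bergman spaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1533--1584.

\bibitem{AS18} Y. Ameur and S.-M. Seo, \emph{On bulk singularities in the random normal matrix model}, Constr. Approx. \textbf{47} (2018), 3--37.

\bibitem{BDHK25} P. Bourgade, G. Dubach, L. Hartung and A. Keles, \emph{Fisher--Hartwig asymptotics for non-Hermitian random matrices}, arXiv:2512.09123.

\bibitem{By25} S.-S. Byun, \emph{Anomalous free energy expansions of planar Coulomb gases: multi-component and conformal singularity}, arXiv:2508.00316.

\bibitem{BF25} S.-S. Byun and P. J. Forrester, \emph{Progress on the study of the Ginibre ensembles}, KIAS Springer Ser. Math. \textbf{3}, Springer, 2025.

\bibitem{BHWY26} S.-S. Byun, H. Hedenmalm, A. Wennman and E. Yoo, \emph{Free energy expansion for determinantal Coulomb gases with general external potentials}, arXiv:2612.34400.

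\bibitem{BKS23} S.-S. Byun, N.-G. Kang and S.-M. Seo, \emph{Partition functions of determinantal and Pfaffian Coulomb gases with radially symmetric potentials}, Comm. Math. Phys. \textbf{401} (2023), 1627--1663.

\bibitem{BSY25} S.-S. Byun, S.-M. Seo and M. Yang, \emph{Free energy expansions of a conditional GinUE and large deviations of the smallest eigenvalue of the LUE}, Comm. Pure Appl. Math. \textbf{78} (2025), 2247--2304.

\bibitem{BYY26} S.-S. Byun, M. Yang and E. Yoo, \emph{Free energy expansion of determinantal Coulomb gases in the quadratic fields with a point charge}, arXiv:2605.29594.

\bibitem{BY25} S.-S. Byun and E. Yoo, \emph{Three topological phases of the elliptic Ginibre ensembles with a point charge}, arXiv:2502.02948.

\bibitem{CW17} T. Can and P. Wiegmann, \emph{Quantum Hall states and conformal field theory on a singular surface}, J. Phys. A \textbf{50} (2017), 494003.

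\bibitem{Ch22} C. Charlier, \emph{Asymptotics of determinants with a rotation-invariant weight and discontinuities along circles}, Adv. Math. \textbf{408} (2022), 108600.

\bibitem{Hed24} H. Hedenmalm, \emph{Soft Riemann--Hilbert problems and planar orthogonal polynomials}, Comm. Pure Appl. Math. \textbf{77} (2024), 2413--2451.

\bibitem{HM13} H. Hedenmalm and N. Makarov, \emph{Coulomb gas ensembles and Laplacian growth}, Proc. Lond. Math. Soc. (3) \textbf{106} (2013), 859--907.

\bibitem{HW20} H. Hedenmalm and A. Wennman, \emph{Off-spectral analysis of Bergman kernels}, Comm. Math. Phys. \textbf{373} (2020), 1049--1083.

\bibitem{HW21} H. Hedenmalm and A. Wennman, \emph{Planar orthogonal polynomials and boundary universality in the random normal matrix model}, Acta Math. \textbf{227} (2021), 309--406.

\bibitem{Hor65} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

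\bibitem{JMP94} B. Jancovici, G. Manificat and C. Pisani, \emph{Coulomb systems seen as critical systems: finite-size effects in two dimensions}, J. Stat. Phys. \textbf{76} (1994), 307--329.

\bibitem{KN77} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem{LW26} S. Lahiry and T. Wolfs, \emph{Joint moments of characteristic polynomials of random normal matrices with varying exponents}, arXiv:2612.38077.

\bibitem{LS17} T. Lebl\'e and S. Serfaty, \emph{Large deviation principle for empirical fields of log and Riesz gases}, Invent. Math. \textbf{210} (2017), 645--757.

\bibitem{WW19} C. Webb and M. D. Wong, \emph{On the moments of the characteristic polynomial of a Ginibre random matrix}, Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 1017--1056.

\bibitem{ZW06} A. Zabrodin and P. Wiegmann, \emph{Large-$N$ expansion for the 2D Dyson gas}, J. Phys. A \textbf{39} (2006), 8933--8964.

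\end{thebibliography}

\end{document}
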